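# A short proof of confinement for the Coulomb gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thoma proved that the one-point function of the Coulomb gas is at most $C^{1+\beta}e^{-\beta\zeta}$, where $\zeta$ is the effective potential, with an extra factor in dimensions $d\ge3$. We give a short proof whose only estimates are Newton's theorem and Jensen's inequality. It removes the extra factor and all regularity assumptions on the droplet, replaces $C^{1+\beta}$ by $C(1+\beta)^{d/2}$, and applies to all correlation functions.

## 1. Introduction

### Setting

Let $d\ge2$, $N\ge1$ and $\beta>0$. Put $g(x)=-\log|x|$ if $d=2$ and $g(x)=|x|^{2-d}$ if $d\ge3$, so that $-\Delta g=c_d\delta_0$. We write $g(s)$ for the value of $g$ at $|x|=s$. The Coulomb gas is the probability measure on $(\mathbb R^d)^N$ with density $Z^{-1}e^{-\beta H}$, where
$$H(x_1,\dots,x_N)=\sum_{i<j}g(x_i-x_j)+\sum_iV(x_i).$$
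Its correlation functions are
$$\rho_k(x_1,\dots,x_k)=\frac{N!}{(N-k)!\,Z}\int e^{-\beta H}\,dx_{k+1}\cdots dx_N,\qquad 0\le k\le N.$$
We assume only that
$$V\in C^2(\mathbb R^d),\qquad V+Ng\to+\infty\ \text{ at infinity},\qquad Z<\infty. \tag{H}$$

Let $\mu$ be the equilibrium measure of mass $N$. Its compact support $\Sigma$ is the *droplet*. The potential $h=g*\mu$ is continuous, and for a constant $c$ the *effective potential* $\zeta=h+V-c$ satisfies
$$\zeta\ge0\ \text{ on }\mathbb R^d,\qquad \zeta=0\ \text{ on }\Sigma. \tag{1}$$

These facts are classical. Frostman's theorem [ST, S] gives (1) outside a set of capacity zero, hence almost everywhere for both Lebesgue measure and $\mu$. Since $V$ is continuous, superharmonicity of $h$ then gives $\zeta\ge0$ everywhere, and lower semicontinuity gives $\zeta\le0$ on $\Sigma$. Finally, a potential whose restriction to the support is continuous is continuous everywhere [La, Ch. I].

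### Previous results

In the usual scaling, $V(x)=N^{2/d}V_1(N^{-1/d}x)$ with $V_1$ fixed. For $d=2$, Ameur [A] proved $\rho_1\le C^\beta Ne^{-\beta\zeta}$. Thoma [T1] proved $\rho_1\le C(\beta)$ in all dimensions. Ameur and Troedsson [AT] refined these two bounds for Hele-Shaw potentials. The best confinement result is the following, where
$$\mathcal M_x=\sup_{B_{N^{1/d}}(x)}(\Delta V)_+ .$$

**Theorem (Thoma [T2, Theorem 3]).** *Assume (A1)–(A7) of [T2]. If $d=2$, then $\rho_1\le C^{1+\beta}e^{-\beta\zeta}$, with $C$ depending only on $\sup_{x\in\Sigma}\mathcal M_x$. If $d\ge3$, there are $C,c'>0$ depending on $V_1$ such that, for $N\ge C$,*
$$\rho_1(x)\le C^{1+\beta}\Big(1+\max(-\log\beta,1)\,e^{-c'\beta N^{2/d}}p(x,\Sigma)\Big)e^{-\beta\zeta(x)},$$
*where $p(x,\Sigma)$ is the probability that Brownian motion from $x$ never hits $\Sigma$.*

There $V_1$ is $C^2$. Assumption (A1) is $\inf_N\beta_NN^{2/d}>2$, and (A2)–(A3) are growth conditions. Together they imply (H). Assumptions (A4)–(A7) require a $C^{1,1}$ droplet boundary, lower bounds on $\Delta V_1$ and $\zeta$, and a growth restriction on $\Delta V_1$.

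Thoma shows that $e^{\beta\zeta}\rho_1$ is subharmonic off $\Sigma$, and then bounds it on $\Sigma$ and at infinity.

- The bound on $\Sigma$ rests on the multiscale overcrowding theorem of [T1].
- The bound at infinity uses the estimates of Armstrong and Serfaty for the thermal equilibrium measure [AS2].
- For $d\ge3$, the bound at infinity also needs a "squeezing" transport, a nearest-neighbour energy inequality from [AS1], and partition function estimates.

Later papers [PPT, BL] use the estimates of [T2] as inputs. I know of no other proof of the theorem.

### The result

Throughout, $C_d$ denotes a constant depending only on $d$.

**Theorem A.** *Assume (H). Let $M=\sup\{(\Delta V(x))_+:\operatorname{dist}(x,\Sigma)<1\}$ and*
$$K=C_d\big(M+(1+\beta M)^{d/2}\big). \tag{2}$$
*Then $\rho_1\le Ke^{-\beta\zeta}$ on $\mathbb R^d$. More generally, for $1\le k\le N$,*
$$\rho_k(x_1,\dots,x_k)\le K^k\,e^{-\beta(\zeta(x_1)+\dots+\zeta(x_k))}.$$

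We have $M\le\sup_{x\in\Sigma}\mathcal M_x$, and the right side is independent of $N$ in the usual scaling. Also $K\le C^{1+\beta}$ with $C=C(d,M)$. So Theorem A contains Thoma's theorem in every dimension. It needs neither (A4)–(A7) nor $N\ge C$, and it has no extra factor. The power $\beta^{d/2}$ cannot be lowered in this generality: for $N=1$ and $V=|x|^2/2$ one has $\rho_1(0)=(\beta/2\pi)^{d/2}$.

Two new arguments replace all the inputs listed above.

1. A particle sees $N-1$ other charges, whereas $\mu$ has mass $N$. This alone forces the maximum of $e^{\beta\zeta}\rho_1$ onto $\Sigma$, even when $d\ge3$ (Section 3).
2. At a maximum of the density, the mean value inequality with its repulsion term retained bounds the density. The argument uses a single scale (Section 4).

**Credit.** Combining Newton's theorem with Jensen's inequality is the "isotropic averaging" of Leblé [Le] and Thoma [T1], which is related to an argument of Lieb for ground states. The subharmonicity of $e^{\beta\zeta}\rho_1$ and the use of conditional densities come from [T2]. In the plane, comparing $N-1$ with $N$ is the usual degree count for weighted polynomials [ST, A].

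Sections 2–4 prove Theorem A. Section 5 recovers the other three theorems of [T2]. No result of [T1] or [T2] is used.

## 2. The mean value inequality

Fix $0\le k<N$ and condition the first $k$ particles to sit at distinct points $a=(a_1,\dots,a_k)$. Call the other $N-k$ particles *free*. Their one-point function is
$$\rho(x)=\rho_{k+1}(a,x)/\rho_k(a).$$
For Thoma's theorem, take $k=0$, so that $\rho=\rho_1$.

Single out one free particle $x$, and let $Y=(y_1,\dots,y_{N-1})$ list all the others, with $y_j=a_j$ for $j\le k$. Put
$$U_Y(x)=\sum_{j=1}^{N-1}g(x-y_j),\qquad f_Y=e^{-\beta(V+U_Y)}.$$
The law of $(x,Y)$ is $(N-k)^{-1}f_Y(x)\,dx\,\lambda(dY)$, where $\lambda$ is a constant multiple of $e^{-\beta H(Y)}dy_{k+1}\cdots dy_{N-1}$. (It is a point mass if $k=N-1$.) Thus
$$\rho=\int f_Y\,\lambda(dY),\qquad u:=e^{\beta\zeta}\rho=\int e^{\beta(h-c-U_Y)}\,\lambda(dY). \tag{3}$$

**Integrability.** Let $q(x)=1+|x|$ if $d=2$ and $q=1$ if $d\ge3$. Put $F=q^{\beta(N-1)}e^{-\beta V}$. Since $e^{-g(x-y)}\le q(x)q(y)$, we have $e^{-\beta H}\le\prod_{i=1}^NF(x_i)$. Since $Z<\infty$, some $f_Y$ is integrable. As $f_Y/F\to1$ at infinity, $F$ is integrable too.

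It follows that $0<\rho_k(a)<\infty$, that $\rho\le\text{const}\cdot F$, and that $\lambda$ is finite when $d\ge3$. The function $\rho$ is continuous by dominated convergence, and it is positive away from the $a_j$.

**Averaging.** Let $A_sf(x)$ be the mean of $f$ over the sphere $\partial B_s(x)$. Newton's theorem states that
$$A_sg=\min(g,g(s))=g-G_s,\qquad G_s:=(g-g(s))_+ . \tag{4}$$
For continuous $W$, Jensen's inequality therefore gives
$$A_s\big[e^{-\beta(W+U_Y)}\big](x)\ \ge\ e^{-\beta(W+U_Y)(x)}\exp\Big(\beta\sum_jG_s(x-y_j)-\beta(A_sW-W)(x)\Big). \tag{5}$$
The right side is read as $0$ if $x$ is one of the $y_j$. We use (5) for two choices of $W$.

For $W=c-h$, (4) gives $A_sW-W=G_s*\mu$. Drop the nonnegative sum in (5) and integrate against $\lambda$ to get
$$A_su\ \ge\ u\,e^{-\beta\,G_s*\mu}. \tag{6}$$
In particular, $A_su(x)\ge u(x)$ when $s<\operatorname{dist}(x,\Sigma)$.

For $W=V$, suppose that $\Delta V\le M$ on $B_s(x)$. Then $V-M|\cdot-x|^2/(2d)$ is superharmonic there, so $(A_sV-V)(x)\le Ms^2/(2d)$. Integrating (5) against $\lambda$ gives
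$$\rho(x)\ \le\ \int f_Y(x)\,e^{\beta\sum_jG_s(x-y_j)}\,\lambda(dY)\ \le\ e^{\beta Ms^2/(2d)}A_s\rho(x). \tag{7}$$

## 3. The maximum lies on the droplet

**Lemma 1.** *There is $x_0\in\Sigma$ such that $\rho\le\rho(x_0)e^{-\beta\zeta}$ on $\mathbb R^d$.*

*Proof.* We first show that $u$ has a limit $\ell$ at infinity, and that $\ell<\sup u$.

If $d=2$, then $h(x)=-N\log|x|+o(1)$. The bound $\rho\le\text{const}\cdot F$ gives $u(x)=O(|x|^{-\beta})$. So $\ell=0<\sup u$.

If $d\ge3$, then $h$ and $U_Y$ tend to $0$ at infinity, and $U_Y\ge0$. Dominated convergence in (3) gives $\ell=e^{-\beta c}\int d\lambda>0$. Choose $R$ with $\Sigma\subset B_R(0)$. By (4), for every $Y$,
$$A_R(h-U_Y)(0)\ \ge\ Ng(R)-(N-1)g(R)=g(R)>0.$$
Jensen's inequality in (3) now gives $A_Ru(0)\ge e^{\beta g(R)}\ell>\ell$.

In both cases, the maximum points of the continuous function $u$ form a nonempty compact set. Let $x_0$ be one farthest from the origin. If $x_0\notin\Sigma$, then (6) forces every point of a small sphere about $x_0$ to be a maximum point, which contradicts the choice of $x_0$. So $x_0\in\Sigma$, and $u\le u(x_0)=\rho(x_0)$ by (1). ∎

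## 4. The density at its maximum

Let $\kappa=g(2)-g(3)>0$. Theorem A needs the next lemma only when $x_0$ is a maximum point of $\rho$, in which case $\varepsilon=0$.

**Lemma 2.** *Let $r>0$ and $M,\varepsilon\ge0$. Suppose that $\Delta V\le M$ on $B_{4r}(x_0)$ and that $A_t\rho(x_0)\le e^\varepsilon\rho(x_0)$ for $0<t\le4r$. Then, with $\eta=\beta Mr^2/(2d)$,*
$$\rho(x_0)\le\frac{e^{\eta}}{|B_1|}\Big(\frac1{r^d}+\frac{5M}{d\kappa}+\frac{\varepsilon}{\kappa\beta r^2}\Big).$$

*Proof.* Let $B=B_r(x_0)$. Let $n$ be the number of free particles in $B$, and let $m=\mathbb En=\int_B\rho>0$. By (7), $\rho(x_0)\le e^\eta A_s\rho(x_0)$ for $s\le r$. Integrating in polar coordinates gives
$$|B|\,\rho(x_0)\le e^\eta m. \tag{8}$$

Now apply (7) with $x\in B$ and $s=3r$. Each $y_j\in B$ satisfies $|x-y_j|<2r$, so
$$\beta G_{3r}(x-y_j)\ \ge\ \beta\big(g(2r)-g(3r)\big)=\beta\kappa r^{2-d}=:b.$$
If $\nu(Y)$ is the number of free points of $Y$ in $B$, we obtain
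$$\int f_Y(x)\,e^{b\nu(Y)}\,\lambda(dY)\le e^{9\eta}A_{3r}\rho(x).$$

Integrate this over $x\in B$. When $x\in B$ we have $\nu(Y)=n-1$, so by exchangeability the left side becomes $\mathbb E[ne^{b(n-1)}]$. On the right, $|B|^{-1}\int_BA_{3r}\rho$ is the mean of $\rho$ under a probability measure on $\overline{B_{4r}(x_0)}$ that is invariant under rotations about $x_0$. By hypothesis, this mean is at most $e^\varepsilon\rho(x_0)$.

The function $t\mapsto te^{b(t-1)}$ is convex on $[0,\infty)$. Jensen's inequality and (8) thus give
$$m\,e^{b(m-1)}\ \le\ \mathbb E\big[n\,e^{b(n-1)}\big]\ \le\ e^{9\eta+\varepsilon}|B|\rho(x_0)\ \le\ e^{10\eta+\varepsilon}\,m .$$
Cancelling $m$ gives $m\le1+(10\eta+\varepsilon)/b$. Substitute this into (8). ∎

**Proof of Theorem A.** Take $x_0\in\Sigma$ from Lemma 1. Since $\zeta\ge0$, it is a global maximum point of $\rho$. Apply Lemma 2 with $\varepsilon=0$ and $r=\frac14(1+\beta M)^{-1/2}$. Here $4r\le1$ and $\eta\le1$, so $\rho(x_0)\le K$. Lemma 1 now reads
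$$\rho_{k+1}(a,x)\le Ke^{-\beta\zeta(x)}\rho_k(a).$$
For $k=0$ this is the bound on $\rho_1$. Induction on $k$ gives the general bound at distinct points, and $\rho_k$ vanishes when two points coincide. ∎

A union bound gives, for every $\gamma\ge0$,
$$\mathbb P\big(\max_i\zeta(x_i)\ge\gamma\big)\le K\int_{\{\zeta\ge\gamma\}}e^{-\beta\zeta}.$$
For $d\ge3$, [T2] obtains this under the extra condition that $\beta N^{2/d}$ is at least a large multiple of $\log\log N$.

## 5. The other theorems of [T2]

This section is not needed for Theorem A.

### The differential inequality ([T2, Theorem 1])

*In the sense of distributions, $-\Delta u\le\beta c_d\,u\,\mu$.*

By (6), $A_su-u\ge-\beta u\,(G_s*\mu)$. Testing against $0\le\varphi\in C_c^\infty$ gives
$$\int u\,(A_s\varphi-\varphi)\ \ge\ -\beta\int G_s*(\varphi u)\,d\mu .$$
Multiply by $2d/s^2$ and let $s\to0$. Since $\int G_s=c_ds^2/(2d)$ and $\varphi u$ is continuous, the limit is $\int u\,\Delta\varphi\ge-\beta c_d\int\varphi u\,d\mu$. ∎

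### Exponential moments ([T2, Theorem 2])

The constant in that theorem depends on $\Delta V$ only near the point considered. To obtain this dependence we localize the maximum with a cutoff, a standard device in elliptic equations.

**Proposition B.** *Suppose that $L\ge1$, $\beta L^2\ge1$, $M\ge0$, and $\Delta V\le M$ on $B_L(z)$. Then $\rho_k\le K^k$ on $B_{L/2}(z)^k$ for every $k$, with $K$ of the form (2).*

*Proof.* As before, it suffices to bound the conditional density $\rho$. Take $z=0$, and put $\phi(x)=1-|x|^2/L^2$ and $w=\phi^{-d}$. Let $x_0$ maximize $\phi^d\rho$ on $\overline{B_L}$. Then $\phi(x_0)>0$, and $\rho\le\rho(x_0)\,w/w(x_0)$ on $B_L$.

Set $\delta=L\phi(x_0)/4$. Since $|\nabla\phi|\le2/L$ on $B_L$, the ball $\overline{B_\delta(x_0)}$ lies in $B_L$, and $\phi\ge\phi(x_0)/2$ on it. On that ball,
$$\Delta w=d(d+1)\phi^{-d-2}|\nabla\phi|^2+2d^2L^{-2}\phi^{-d-1}\le C_d\,\delta^{-2}w(x_0).$$
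Hence $A_t\rho(x_0)\le(1+C_dt^2/\delta^2)\rho(x_0)$ for $t\le\delta$.

Apply Lemma 2 with $r=\frac14\min\{\delta,(1+\beta M)^{-1/2}\}$ and $\varepsilon=C_dr^2/\delta^2$. It gives
$$\rho(x_0)\le C_d\Big(\delta^{-d}+(1+\beta M)^{d/2}+M+\frac1{\beta\delta^2}\Big).$$
Multiply by $\phi(x_0)^d=(4\delta/L)^d$, which is at most $(4\delta/L)^2\le1$. We get
$$\max_{\overline{B_L}}\phi^d\rho\le C_d\Big(L^{-d}+(1+\beta M)^{d/2}+M+\frac1{\beta L^2}\Big).$$
The first and last terms are at most $1$, and $\phi\ge3/4$ on $B_{L/2}$. ∎

Let $X=\sum_i\delta_{x_i}$ and $\gamma>0$. Under (A1) we may take $L=N^{1/d}$ and $M=\mathcal M_z$. For $r\le L/2$,
$$\mathbb E\,e^{\gamma X(B_r(z))}=\sum_{k=0}^N\frac{(e^\gamma-1)^k}{k!}\int_{B_r(z)^k}\rho_k\ \le\ \exp\big((e^\gamma-1)K|B_r|\big).$$
For $r>L/2$ we simply have $X(B_r(z))\le N\le(2r)^d$. Thus, for every $r>0$,
$$\mathbb E\,e^{\gamma X(B_r(z))}\le\exp\big(C^{1+\beta}\gamma r^d\big),$$
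with $C$ bounded when $\mathcal M_z$ and $\gamma$ are bounded. This is [T2, Theorem 2].

### High temperature limits ([T2, Theorem 4])

*Let $d=2$, with the usual scaling and (A1). Suppose that $\beta_N\to0$ and $|z_N|=O(\sqrt N)$. Let $X_\infty$ be a weak limit point of the gas recentred at $z_N$. Then $X_\infty(B_R)/|B_R|$ converges in law as $R\to\infty$, and $X_\infty$ is a homogeneous mixed Poisson process whose intensity has this limit law.*

We include Thoma's Liouville argument for completeness. By Proposition B, the recentred $\rho_k$ are at most $K^k$ on balls exhausting the plane, with $K$ independent of $N$. All moments of local counts are therefore uniformly integrable. Along the subsequence, the $\rho_k$ converge weakly to the correlation functions $\sigma_k\le K^k$ of $X_\infty$.

Since $\beta_N\to0$, the inequality between the outer terms of (7) passes to the limit as $\sigma_k\le A_s\sigma_k$ in each variable. Every mollification of $\sigma_k$ is thus bounded and subharmonic in each planar variable, hence constant by Liouville's theorem. So $\sigma_k$ is constant.

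The $k$-th factorial moment of $X_\infty(B_R)$ is $\sigma_k|B_R|^k$. Hence the $k$-th moment of $X_\infty(B_R)/|B_R|$ tends to $\sigma_k\le K^k$. By the method of moments, this ratio converges in law to a variable $\Lambda$ with $\mathbb E\Lambda^k=\sigma_k$. The Poisson process with random intensity $\Lambda$ has the same correlation functions as $X_\infty$. These determine the law, because the bound $K^k$ makes the series for the Laplace functional converge absolutely. ∎

## References

[A] Y. Ameur, *A localization theorem for the planar Coulomb gas in an external field*, Electron. J. Probab. 26 (2021), no. 46.

[AT] Y. Ameur and E. Troedsson, *Remarks on the one-point density of Hele-Shaw β-ensembles*, arXiv:2402.13882.

[AS1] S. Armstrong and S. Serfaty, *Local laws and rigidity for Coulomb gases at any temperature*, Ann. Probab. 49 (2021), 46–121.

[AS2] S. Armstrong and S. Serfaty, *Thermal approximation of the equilibrium measure and obstacle problem*, arXiv:1912.13018.

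[BL] J. Boursier and T. Leblé, *Existence of a fluid phase for the two-dimensional one-component plasma*, arXiv:2611.17174.

[La] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[Le] T. Leblé, *The two-dimensional one-component plasma is hyperuniform*, arXiv:2104.05109.

[PPT] D. Padilla-Garza, L. Peilen and E. Thoma, *Poisson statistics for Coulomb gases at intermediate temperature regimes*, arXiv:2507.08198.

[ST] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[S] S. Serfaty, *Lectures on Coulomb and Riesz gases*, arXiv:2407.21194.

[T1] E. Thoma, *Overcrowding and separation estimates for the Coulomb gas*, arXiv:2210.05902.

[T2] E. Thoma, *A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits*, arXiv:2501.02733.
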